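\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mG}{\mathbb{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tw}[2]{{}_{#1}#2}
\DeclareMathOperator{\HG}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{R}
\DeclareMathOperator{\Nm}{N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness of $R$-equivalence for Galois extensions]{On the finiteness of $R$-equivalence for Galois extensions of number fields}
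\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do the $G$-Galois extensions of a number field $K$ fall into finitely many classes, once specializations of a common extension of $K(t)$ are identified? We show that they do for a family of groups $G$ that contains all metacyclic groups and all nilpotent groups of class two. There is a single class when $G$ is dihedral or dicyclic, and when $G$ has class two and order prime to twice the discriminant of $K$. These results extend a theorem of Krashen and Neftin on dihedral $2$-groups, and they apply to groups with no generic extension.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finite group and $K$ a number field with absolute Galois group $\Gamma_K$. The $G$-Galois extensions of $K$, understood as \'etale algebras, are classified by $\HG^1(K,G)=\Hom(\Gamma_K,G)/\sim$. If $G$ has a generic extension \cite{Sal,JLY}, they all lie in one family over a rational base. Many groups have none. This happens over $\mQ$ for the cyclic group $C_8$ \cite{Sal} and the generalized quaternion group of order $16$ \cite[\S 34]{GMS}, and over every number field for certain $p$-groups of class two \cite{Sal2}.

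One may still try to connect the extensions by rational curves. The equivalence relation on $\HG^1(K,G)$ generated by $\gamma(0)\sim\gamma(1)$, for $\gamma\in\HG^1(K(t),G)$ unramified at $t=0,1$, is called {\it $R$-equivalence}. It corresponds to the usual $R$-equivalence on $\GL_m/G$ \cite[\S 2.3]{KN}. We say $\HG^1(K,G)$ is {\it $R$-trivial} if it consists of one class. Over local fields the relation was studied by Gille \cite{Gil} and Moret-Bailly \cite{MB}.

Over number fields it was studied by Krashen and Neftin \cite{KN}. They deduce from \cite{CTS} that $\HG^1(K,G)/R$ is finite for abelian $G$, and count the classes for cyclic $G$. They show that a split extension with cyclic kernel of odd order does not change the count. Their main theorem \cite[Thm.\ 1.3]{KN} states that $\HG^1(K,G)$ is $R$-trivial for dihedral $2$-groups. They then ask whether $\HG^1(K,G)/R$ is finite for every solvable $G$ \cite[Problem 1.4]{KN}, and note that this is open already for split extensions whose kernel is a cyclic $2$-group. Weak approximation on $\GL_m/G$ is understood for solvable $G$ \cite{HW,Dem}, but those theorems produce rational points rather than rational curves.

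We answer the question for the following family. Write $A^2$ for the subgroup of squares of an abelian group $A$.

\begin{theorem}\label{thm:finite}
Let $K$ be a number field and $G$ a finite group. Suppose that
\begin{equation}\tag{$*$}\label{star}
[G,G]\subseteq A^2Z,
\end{equation}
where $A$ is a direct product of cyclic normal subgroups of $G$, and $Z$ is a central subgroup with $A\cap Z=1$. Then $\HG^1(K,G)/R$ is finite.

If $G$ is nilpotent of class at most two, there are moreover finitely many $G$-torsors over rational $K$-varieties whose fibers at $K$-points exhaust $\HG^1(K,G)$.
\end{theorem}

\begin{cor}\label{cor:families}
The set $\HG^1(K,G)/R$ is finite for every number field $K$ if $G$ is a direct product of groups of the following kinds:
\begin{enumerate}
\item metacyclic groups, split or not;
\item nilpotent groups of class at most two;
\item groups $A\rtimes B$, where $B$ has class at most two and $A$ is a direct product of $B$-invariant cyclic groups of any order;
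\item groups whose commutator subgroup is cyclic of odd order.
\end{enumerate}
\end{cor}

Indeed, \eqref{star} is preserved by direct products. An automorphism of a cyclic group $A$ acts trivially on $A/A^2$. This gives \eqref{star} in (1) with $Z=1$, and in (3) with $Z=[B,B]$. In (2) take $A=1$, and in (4) take $A=[G,G]$.

These sets need not be $R$-trivial, see Example \ref{ex:two}. We prove $R$-triviality for two families. The first contains the groups of \cite[Thm.\ 1.3]{KN}, and our proof does not use that theorem.

\begin{theorem}\label{thm:quat}
Let $K$ be a number field and $G$ a dihedral or dicyclic group, for instance a generalized quaternion group. Then $\HG^1(K,G)$ is $R$-trivial.
\end{theorem}

\begin{theorem}\label{thm:odd}
Let $G$ be a nilpotent group of class at most two whose order is odd and prime to the discriminant of $K$. Then any finitely many classes in $\HG^1(K,G)$ are specializations of a single class in $\HG^1(K(t),G)$. In particular, $\HG^1(K,G)$ is $R$-trivial.
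\end{theorem}

Over $\mQ$, the last theorem covers all groups of class two and odd order, including those of \cite{Sal2}, which have no generic extension even over $\mathbb C$.

We do not settle the question for all solvable groups, nor for all split extensions with abelian kernel. Example \ref{ex:limit} shows where our method stops. We also do not compute the number of classes in Theorem \ref{thm:finite}.

As in \cite{CTS,KN}, we embed $A$ into a flasque torus $S$. As in \cite{KN}, the difficulty is that the number of $R$-equivalence classes in a fiber over $\HG^1(K,G/AZ)$ can grow with the ramification, so one has to move between fibers. We enlarge $G$ to an algebraic group $\cG=SG$ with the same $R$-equivalence classes. The key point is that under \eqref{star}, every twist of $\cG$ by a torsor has a commutative $K$-subgroup above each cyclic subgroup of $G/AZ$. These subgroups are modelled on Segal's Cartan subgroups of disconnected Lie groups \cite{Seg}. They give rational curves along which ramified primes can be traded for new ones, in the spirit of Scholz and Reichardt \cite[Ch.\ 2]{Ser}. A density argument then shows that, in any finite family of extensions, a fixed proportion can be moved so as to ramify within one set of primes of bounded size. Theorem \ref{thm:quat} combines the same curves with a multinorm principle of Demarche and Wei \cite{DW}. Theorem \ref{thm:odd} rests on Neukirch's theorem on embedding problems \cite{Neu}.

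\section{Preliminaries}

\subsection{Setup}\label{sec:setup}
Throughout, $K$ is a number field and $F$ is either $K$ or a completion $K_v$. A {\it prime} is a finite place $v$, and $I_v$ is its inertia group. The character module of a group $T$ of multiplicative type is denoted by $\hat T$. A torus is {\it quasitrivial} if it has the form $\Res_{L/F}\mG_m$ for an \'etale algebra $L$.

For a linear algebraic group $\cG$, we define $R$-equivalence on $\HG^1(F,\cG)$ as above, using torsors over the semilocal ring of the affine line at $0$ and $1$. For a cocycle $\phi$, the twist $\tw{\phi}{\cG}$ carries the Galois action ${}^\sigma x=\phi_\sigma\sigma(x)\phi_\sigma^{-1}$. The map $\beta\mapsto\beta\phi$ is a bijection $\HG^1(F,\tw\phi\cG)\to\HG^1(F,\cG)$ which respects $R$-equivalence. For a normal subgroup $N$, the fiber of $\HG^1(F,\cG)\to\HG^1(F,\cG/N)$ through $\phi$ is the image of $\HG^1(F,\tw\phi N)$. For a torsor over a $K_v$-variety, the class of the fiber at a $K_v$-point is locally constant, by the implicit function theorem.

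We use Tate's duality for a $K$-torus $T$ split by a Galois extension with group $\Delta$ and decomposition groups $\Delta_v$ \cite[\S 6.3]{PR}. The group $\HG^1(K_v,T)$ is dual to $\HG^1(\Delta_v,\hat T)$. The kernel of $\HG^1(K,T)\to\prod_v\HG^1(K_v,T)$ is dual to the kernel of $\HG^2(\Delta,\hat T)\to\prod_v\HG^2(\Delta_v,\hat T)$.

\begin{lemma}\label{lem:dirichlet}
Let $L$ be an \'etale $K$-algebra of degree $d$ and $T$ a finite set of primes. Every nonempty open subset of $\prod_{v\in T}(L\otimes K_v)^\times$ contains some $z\in L^\times$ that is a unit at all primes outside $T$, with at most $d$ exceptions.
\end{lemma}
\begin{proof}
We may assume $L$ is a field. Choose $z_0$ in the open set by weak approximation. In the ray class group modulo a high power of the primes in $T$, the prime-to-$T$ part of $(z_0)$ is equivalent to a prime ideal. Multiply $z_0$ by the element realizing this equivalence.
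\end{proof}

\subsection{Embedding into tori}\label{sec:tori}
Let $B$ be a finite abelian $F$-group killed by $n$, and let $\Lambda=\Lambda(B)$ be the Galois module $\Hom(\mu_n,B)$. For a Galois-stable generating subset $O\subseteq\Lambda$, let $\cF(O)$ be the kernel of $\Z[O]\to\Lambda$, $[\lambda]\mapsto\lambda$. Let $S(O)$ and $P(O)$ be the tori with cocharacter lattices $\cF(O)$ and $\Z[O]$. They fit into an exact sequence
\begin{equation}\label{eq:res}
1\to B\to S(O)\to P(O)\to1 .
\end{equation}
For $O=\Lambda$ we write $\cF_B$, $S_B$, $P_B$. These are functorial in $B$, so their formation commutes with twisting. Each $S(O)$ is a subtorus of $S_B$.

We have $P_B=\Res_{L_B/F}\mG_m$, where $L_B$ is the \'etale algebra of the Galois set $\Lambda$. Let
\[
\nu\colon L_B^\times\to\HG^1(F,B)
\]
be the connecting map. Since $n\Z[\Lambda]\subseteq\cF_B$, it is the Kummer map followed by the map induced by the surjection $\Res_{L_B/F}\mu_n=\mu_n^\Lambda\to B$, $(\zeta_\lambda)\mapsto\prod\lambda(\zeta_\lambda)$.

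For any finite group $D$ acting on $\Lambda$, the map $\Z[\Lambda]^D\to\Lambda^D$ is onto and $\HG^1(D,\Z[\Lambda])=0$. Using duality and periodicity for the second statement, we get
\begin{equation}\label{eq:flasque}
\HG^1(D,\cF_B)=0,\qquad\text{and}\qquad \HG^1(D,\hat S_B)=0\ \text{ if $D$ is cyclic.}
\end{equation}

\subsection{Cyclic groups}
In this subsection $A$ is a cyclic $F$-group of prime power order, $\Lambda=\Lambda(A)$, and $S=S_A$.

\begin{lemma}\label{lem:cohom}
Let $\Delta$ be a subgroup of $\Aut(\Lambda)$.
\begin{enumerate}
\item If $\Delta$ is noncyclic, then $A$ is a $2$-group, $-1\in\Delta$, and $\#\HG^1(\Delta,\hat A)=2$.
\item If $A$ is a $2$-group and $\Delta\neq\{\pm1\}$, then $\HG^1(\Delta,\hat A)\to\HG^1(\Delta,\widehat{A^2})$ is zero.
\item A class in $\HG^2(\Delta,\hat S)$ that vanishes on all cyclic subgroups is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
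For $A$ of odd order $\Delta$ is cyclic, so assume $\hat A=\Z/2^s$. We first claim that a cyclic subgroup $D=\langle r\rangle\neq\{\pm1\}$ of $(\Z/2^s)^\times$ has trivial Tate cohomology on $\hat A$. If $r\neq1$, then $r=\pm(1+2^ju)$ with $u$ odd and $2\le j<s$, and $D$ has order $2^{s-j}$. The norm is multiplication by an integer of valuation $s-j$ for the plus sign, and $s-1$ for the minus sign. In both cases its image is $\hat A^D$. The Herbrand quotient is $1$, so the claim follows. It proves (2) for cyclic $\Delta$.

A noncyclic $\Delta$ has the form $\{\pm1\}\times\Delta_0$, with $\Delta_0=\langle1+2^j\rangle$ and $2\le j<s$. By the claim, $\HG^i(\Delta,\hat A)=\HG^i(\{\pm1\},2^{s-j}\hat A)$. For $i=1$ this has order $2$, and is generated by the cocycle $-1\mapsto2^{s-j}$. In $\widehat{A^2}=\Z/2^{s-1}$, this cocycle is the coboundary of the $\Delta_0$-invariant element $-2^{s-j-1}$. This proves (1) and (2). For $i=2$ we see that the restriction $\HG^2(\Delta,\hat A)\to\HG^2(\{\pm1\},\hat A)$ is the identity of $\hat A[2]$.

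Let $x$ be as in (3), with $\Delta$ noncyclic, and use $0\to\hat P_A\to\hat S\to\hat A\to0$. By the last remark $x$ dies in $\HG^2(\Delta,\hat A)$. So it comes from some
\[
x'\in\HG^2(\Delta,\hat P_A)=\bigoplus_{\lambda\in\Lambda/\Delta}\Hom(\Delta_\lambda,\mQ/\Z),
\]
where $\Delta_\lambda$ is the stabilizer of $\lambda$. By the claim, $x'$ vanishes on every cyclic subgroup other than $\{\pm1\}$. Hence its components vanish on all elements other than $-1$. These elements generate $\Delta_\lambda$, because $-1\in\Delta_\lambda$ forces $2\lambda=0$ and $\Delta_\lambda=\Delta$. Thus $x'=0$.
\end{proof}

\begin{prop}\label{prop:cyclic}
Let $\Delta$ be the image of $\Gamma_F$ in $\Aut(\Lambda)$.
\begin{enumerate}
\item Let $F=K_v$. Then $\#\HG^1(F,S)\le2$, and $\HG^1(F,S)=0$ if $\Delta$ is cyclic. If $A$ is a $2$-group and $\Delta\ne\{\pm1\}$, then $\HG^1(F,A^2)\to\HG^1(F,S(O))$ is zero for every $O$.
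\item Let $F=K$. Then $\HG^1(K,S)\to\prod_v\HG^1(K_v,S)$ is injective, and $\HG^1(K,A^2)\to\HG^1(K,S)$ is zero.
\item Let $F=K$. There is a surjection $Q\to S$ with connected kernel that is onto on $K_v$-points for all $v$. Here $Q$ is a quasitrivial torus, split by the splitting field of $\Lambda$, whose dimension is bounded in terms of $\#A$.
\end{enumerate}
\end{prop}
\begin{proof}
The group $\HG^1(\Delta,\hat S)$ embeds into $\HG^1(\Delta,\hat A)$. So (1) follows by local duality from \eqref{eq:flasque} and Lemma \ref{lem:cohom}(1),(2). Every cyclic subgroup of $\Delta$ is a decomposition group, so the injectivity in (2) follows from Lemma \ref{lem:cohom}(3). The rest of (2) then follows from (1).

For (3), take a flasque resolution $1\to S'\to Q\to S\to1$ by tori split by $\Delta$ \cite{CTS}. There are finitely many possible $\Delta$, so $\dim Q$ can be bounded. The group $\HG^1(\Delta_v,\hat S')$ embeds into $\HG^2(\Delta_v,\hat S)$. Its elements vanish on cyclic subgroups, as $S'$ is flasque. By Lemma \ref{lem:cohom}(3) it is zero, and hence $\HG^1(K_v,S')=0$.
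\end{proof}

\section{Torsors for metabelian groups}\label{sec:finite}

In this section we prove Theorem \ref{thm:finite}. Fix $G,A,Z$ as in \eqref{star}. Put $n=\#G$, and let $H$ be the abelian group $G/AZ$. A quantity is {\it bounded} if it has a bound depending only on $K$ and $G$.

\subsection{Enlarging the group}
Write $A=\prod A_i$, with $A_i$ cyclic of prime power order and normal in $G$. Let $S=\prod S_{A_i}$, $P=\prod P_{A_i}$ and $\cF=\bigoplus\cF_{A_i}$. The group $G$ acts on these through $H$. Set
\[
\cG=(S\rtimes G)/\{(a,a^{-1}):a\in A\}.
\]
Then $\cG=SG$, $S\cap G=A$ and $\cG/SZ=H$. We write $\alpha_\phi\colon\Gamma_F\to H$ for the image of a cocycle $\phi$ with values in $\cG$.

\begin{lemma}\label{lem:enlarge}
The reductions to $G$ of a $\cG$-torsor over $F$ are the $F$-points of a variety isomorphic to a quasitrivial torus. The map $\HG^1(F,G)/R\to\HG^1(F,\cG)/R$ is bijective.
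\end{lemma}
\begin{proof}
The group $\cG$ acts on $\cG/G=P$ through $P\rtimes H$, and $H$ permutes the natural basis of cocharacters of $P$. Let $\mathcal T$ be a $\cG$-torsor over a semilocal $F$-algebra $\mathcal O$. Then $\mathcal T/G$ is a torsor under $\Res_{\mathcal O'/\mathcal O}\mG_m$ for some finite \'etale $\mathcal O'/\mathcal O$, so it is trivial. Its sections are the reductions of $\mathcal T$ to $G$. Thus classes over $F$, as well as the torsors defining $R$-equivalence, come from $G$. Two reductions of one torsor over $F$ are points of an open subset of an affine space, and the line through them shows that they are $R$-equivalent.
\end{proof}

We may therefore represent any class in $\HG^1(F,\cG)$ by a homomorphism $\Gamma_F\to G$.

\subsection{Moves}
Let $B\le\tw\phi\cG$ be a finite abelian $F$-subgroup killed by $n$, and let $z\in L_B^\times$. We call the passage from $\phi$ to
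\[
\phi_z:=\nu(z)\phi\in\HG^1(F,\cG)
\]
a {\it move along $B$}. Replacing $z$ by $1+t(z-1)$ shows that $\phi_z$ is $R$-equivalent to $\phi$. The move multiplies $\alpha_\phi$ by the image $\bar\nu(z)\in\Hom(\Gamma_F,H)$ of $\nu(z)$.

\begin{lemma}\label{lem:cancel}
Let $v\nmid n$ be a prime and $\phi\colon\Gamma_{K_v}\to G$. Then $\phi(I_v)$ is the image of a Galois-invariant homomorphism $\lambda\colon\mu_n\to\tw\phi G$. If $\phi(I_v)\subseteq B$, then some move along $B$ gives a cocycle that is trivial on $I_v$.
\end{lemma}
\begin{proof}
Let $\pi$ be a uniformizer. On $I_v$, the map $\phi$ factors through the tame character $\sigma\mapsto\sigma(\pi^{1/n})/\pi^{1/n}$, which is Galois-equivariant. This gives $\lambda$. If $\phi(I_v)\subseteq B$, then $\lambda$ defines a factor $K_v$ of $L_B$. Take $z=\pi^{-1}$ in this factor and $z=1$ in the others.
\end{proof}

We now construct the subgroups $B$. Fix $h\in H$ and a lift $g\in G$. Let $Y=SZg/Z$, with the Galois action twisted by $\phi$. This is a torsor under $\tw\phi S$, and its points have the form $y=tgZ$ with a unique $t\in S$. The fixed group $S^h$ is a torus: the torsion of its character group is $\hat{\HG}{}^{-1}(\langle h\rangle,\hat S)$, which vanishes by \eqref{eq:flasque}. As $H$ is abelian, $S^h$ is normal in $\cG$. Define commutative groups
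\[
M_y=\langle tg\rangle S^hZ,\qquad B_y=M_y[n].
\]
We have $(tg)^n=\prod_{i=0}^{n-1}h^i(t)\in S^h$. Choosing $u\in S^h$ with $u^n=(tg)^n$ gives
\begin{equation}\label{eq:By}
B_y=\langle tgu^{-1}\rangle\cdot S^h[n]\cdot Z .
\end{equation}
So $B_y$ has bounded order and maps onto $\langle h\rangle$. The $B_y$ are the fibers of a finite \'etale subgroup scheme of $Y\times\tw\phi\cG$ over $Y$. In particular, the Galois module $B_y$ together with its map to $H$ is locally constant on $Y(K_v)$.

For $y\in Y(F)$, a move along $B_y$ is said to have {\it type $h$}. It can be undone by a move of the same type, since twisting by $\nu(z)$ does not change $M_y$.

\begin{prop}\label{prop:cartan}
Let $\phi\colon\Gamma_K\to G$ and $h\in H$.
\begin{enumerate}
\item $Y(K)$ is nonempty, and dense in $\prod_{v\in T}Y(K_v)$ for every finite set $T$ of places.
\item If $v\nmid n$ is a prime with $\alpha_\phi(I_v)=\langle h\rangle$, then $\phi(I_v)\subseteq B_{y_v}$ for some $y_v\in Y(K_v)$.
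\item Let $T$ be a finite set of primes containing those that divide $n$ or ramify in $\phi$. Then any $(y_v)_{v\in T}$ can be approximated by a point $y\in Y(K)$ such that $B_y$ is ramified at only a bounded number of primes outside $T$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{star}, ${}^\sigma g\equiv c_\sigma g \pmod Z$ for a cocycle $c$ with values in $\tw\phi A^2$. The class of $Y$ is the image of $c$, which is trivial by Proposition \ref{prop:cyclic}(2). Applying Proposition \ref{prop:cyclic}(3) to the factors gives a quasitrivial torus $Q$ and a map $\rho\colon Q\to\tw\phi S\cong Y$ that is onto on $K_v$-points. Density follows from weak approximation on $Q$.

(2) Let $\tau$ be a generator of $\phi(I_v)$ above $h$. By Lemma \ref{lem:cancel}, ${}^\sigma\tau$ is a power of $\tau$, and it also lies above $h$. So ${}^\sigma\tau\cdot\tau^{-1}$ lies in $AZ$ and commutes with $\tau$, whence it lies in $S^hZ$. Thus $\tau S^hZ/Z\subseteq Y$ is a $K_v$-torsor under $\tw\phi S^h$. Any $K_v$-point $y_v$ of it has $\tau\in B_{y_v}$.

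Let $D\le\Aut(\cF)$ be generated by $h$ and the twisted action of $\Gamma_{K_v}$. Inertia acts through $\langle h\rangle$, so $D'=D/\langle h\rangle$ is cyclic. By duality and periodicity, $\HG^1(K_v,\tw\phi S^h)\cong\HG^1(D',\cF^h)$. This embeds into $\HG^1(D,\cF)$, which is zero by \eqref{eq:flasque}. So the torsor has a point.

(3) Let $E$ be the field generated by $\mu_n$ and the fixed field of $\ker\phi$. A point $y=tgZ\in Y(K)$ has $t\in S(E)=\cF\otimes E^\times$. For each prime $v\notin T$ fix a prime $w$ of $E$ above it, and let $w(t)\in\cF$ be the valuation of $t$. If $w(t)=0$, then $B_y$ is unramified at $v$ by \eqref{eq:By}. In general ${}^\sigma t=tc_\sigma^{-1}$ with $c_\sigma$ torsion, so $w(t)$ is a cocharacter of $\tw\phi S$ defined over $K_v$. Since $E/K$ is unramified at $v$, translating $y$ by a suitable point of $\tw\phi S(K_v)$ makes $w(t)$ zero.

Start with any $y_0=t_0gZ\in Y(K)$, and let $T'$ be the finite set of primes $v\notin T$ with $w(t_0)\neq0$. Choose $q_v\in Q(K_v)$ such that $\rho(q_v)y_0$ equals $y_v$ for $v\in T$, and has valuation zero for $v\in T'$. By Lemma \ref{lem:dirichlet}, approximate these by some $q\in Q(K)$ which is a unit outside $T\cup T'$ and a bounded number of further primes. Take $y=\rho(q)y_0$.
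\end{proof}

\begin{lemma}\label{lem:few}
Let $\phi\colon\Gamma_K\to G$.
\begin{enumerate}
\item A bounded number of moves takes $\phi$ to a class $\phi'$ such that $\alpha_{\phi'}$ is ramified at a bounded number of primes.
\item If $\alpha_\phi$ is ramified at a bounded number of primes, then one move takes $\phi$ to some $\phi'\colon\Gamma_K\to G$ with $\alpha_{\phi'}=\alpha_\phi$ which is itself ramified at a bounded number of primes.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We make one move for each nontrivial cyclic subgroup $C=\langle h\rangle$ of $H$ in turn. Let $T_C$ be the set of primes $v\nmid n$ at which the current $\alpha_\phi$ has inertia group $C$. Take $y\in Y(K)$ close to the points $y_v$, $v\in T_C$, of Proposition \ref{prop:cartan}(2). By Lemma \ref{lem:cancel}, for $v\in T_C$ there is a local element $z_v$ with $\alpha_\phi\bar\nu(z_v)$ unramified. Put $z_v=1$ at the other primes that divide $n$ or ramify in $\alpha_\phi$ or $B_y$. Approximate the $z_v$ by $z\in L_{B_y}^\times$ as in Lemma \ref{lem:dirichlet}.

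This move removes the ramification of $\alpha_\phi$ at $T_C$. It leaves all other inertia groups unchanged, except at a bounded number of exceptional primes. After the last move, every ramified prime either divides $n$ or was exceptional at some step.

(2) Argue in the same way with $B=\tw\phi(AZ)\le\tw\phi G$, applying Lemma \ref{lem:cancel} at the primes $v\nmid n$ where $\phi$ ramifies and $\alpha_\phi$ does not.
\end{proof}

\subsection{Common ramified primes}
The primes in Lemma \ref{lem:few} depend on $\phi$. The next lemma lets many classes share them. Fix a cyclic group $C$ of order dividing $n$. Consider triples $(L,f,T)$, where $L$ is an \'etale $K$-algebra, $f\colon\Res_{L/K}\mu_n\to C$ is a surjective $K$-homomorphism, and $T$ is a finite set of primes containing those that divide $n$ or ramify in $L$. Write $L_v=L\otimes K_v$, and let $f$ also denote the induced maps $L^\times\to\HG^1(K,C)$ and $L_v^\times\to\HG^1(K_v,C)$.

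\begin{lemma}\label{lem:density}
For all $d,r$ there is a constant $m=m(K,n,d,r)$ with the following property. Let $(L_j,f_j,T_j)_{j\in J}$ be a finite family of triples with $[L_j:K]\le d$ and $\#T_j\le r$. Then there are a set $\Sigma'$ of at most $m$ primes and a subset $J'\subseteq J$ with $\#J'\ge\#J/m$ such that, for $j\in J'$, every element of $\prod_{v\in T_j}L_{j,v}^\times/L_{j,v}^{\times n}$ is the image of some $z\in L_j^\times$ with $f_j(z)$ unramified at all primes outside $T_j\cup\Sigma'$.
\end{lemma}
\begin{proof}
Fix one triple, and let $\mathbb I$ be the idele group of $L$. Let $U$ be the group of ideles $u$ with $u_v=1$ for $v\in T$ and with $f(u_v)$ unramified for all primes $v\notin T$. It contains the local units outside $T$, so
\[
\mathfrak C=\mathbb I/L^\times\mathbb I^nU
\]
is a discrete quotient of the idele class group. The required property holds for this triple as soon as $\Sigma'$ is disjoint from $T$ and the groups $L_v^\times$, $v\in\Sigma'$, generate $\mathfrak C$.

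We claim that $\#\mathfrak C$ is bounded in terms of $K,n,d,r$. Let $V$ be the Cartier dual of $\Res_{L/K}\mu_n$, so that $\hat C\subseteq V$. By class field theory, a character of $\mathfrak C$ is a class $\theta\in\HG^1(L,\Z/n)=\HG^1(K,V)$. By local duality, at each prime $v\notin T$ it comes from an unramified class in $\HG^1(K_v,\hat C)$. So the image of $\theta$ in $\HG^1(K,V/\hat C)$ is locally trivial outside $T$. By Chebotarev's theorem, this image is inflated from the splitting field of $V/\hat C$, and so lies in a group of bounded order. If the image is zero, then $\theta$ comes from some $\theta'\in\HG^1(K,\hat C)$. For $v\notin T$, the group $I_v$ acts trivially on $V$ and $\theta$ vanishes on it, so $\theta'$ is unramified at $v$. As $\hat C\cong\mu_{\#C}$, Kummer theory bounds the number of such $\theta'$ in terms of $K,n,r$. This proves the claim.

Let $\mathfrak C'$ be a proper subgroup of $\mathfrak C$. It pulls back to a proper subgroup of the idele class group of some field factor of $L$. By Chebotarev's theorem, the primes of that factor which have degree one over $K$ and whose class lies outside $\mathfrak C'$ have Dirichlet density at least $1/2$. Hence the primes $v$ of $K$ for which $L_v^\times$ does not map into $\mathfrak C'$ have lower Dirichlet density at least $1/(2d)$.

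Now choose the primes of $\Sigma'$ one at a time, outside $\bigcup T_j$. Let $\mathfrak C_j'\subseteq\mathfrak C_j$ be the subgroup generated by the primes chosen so far. Call a prime {\it good for $j$} if it enlarges $\mathfrak C'_j$, or if $\mathfrak C'_j=\mathfrak C_j$. By averaging the densities, some prime is good for at least a proportion $1/(2d)$ of the remaining indices. Add it to $\Sigma'$ and keep only those indices. After at most $\log_2\max_j\#\mathfrak C_j$ steps, $\mathfrak C_j'=\mathfrak C_j$ for all remaining $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We show that in any sufficiently large finite family of classes in $\HG^1(K,G)$, two members are $R$-equivalent. By Lemma \ref{lem:few}(1), we may assume that each $\alpha_\phi$ in the family is ramified at a bounded number of primes. Let $\Sigma$ be the set of primes dividing $n$.

We treat the nontrivial cyclic subgroups $C=\langle h\rangle$ of $H$ in turn. By Lemma \ref{lem:few}(2), we may assume that each $\phi$ is ramified at a bounded number of primes. By Proposition \ref{prop:cartan}(2),(3), choose $y=y(\phi)$ close to $y_v$ at the primes $v\nmid n$ with $\alpha_\phi(I_v)=C$, and such that the set $T_\phi$ of primes that divide $n$ or ramify in $\phi$ or $B_y$ has bounded size. Apply Lemma \ref{lem:density} to the triples formed by $L_{B_y}$, the map $\Res_{L_{B_y}/K}\mu_n\to B_y\to C$, and $T_\phi$. Pass to the resulting subfamily, and add $\Sigma'$ to $\Sigma$.

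For each remaining $\phi$, prescribe $z_v$ for $v\in T_\phi$ as in the proof of Lemma \ref{lem:few}(1), and move by the element $z$ given by Lemma \ref{lem:density}. Outside $\Sigma$, the inertia groups of $\alpha_\phi$ that were equal to $C$ become trivial, and the others are unchanged. The number of ramified primes of $\alpha_\phi$ stays bounded.

At the end $\#\Sigma$ is bounded, the family has shrunk by a bounded factor, and every $\alpha_\phi$ is unramified at all primes outside $\Sigma$. By class field theory, the number of such homomorphisms $\Gamma_K\to H$ is bounded. It remains to bound the number of $R$-equivalence classes above one of them.

The fiber through $\phi$ is the image of $\HG^1(K,\tw\phi(AZ))$. The group $\tw\phi(AZ)$ is a product of cyclic $K$-groups $D$ of prime power order, with $\Lambda(D)$ unramified outside $\Sigma$. By Proposition \ref{prop:cyclic}(1),(2), we have $\#\HG^1(K,S_D)\le2^{\#\Sigma}$. Two classes with the same images in all the groups $\HG^1(K,S_D)$ differ by an element in the image of $\nu$, and hence by a move. This proves finiteness.

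Suppose now that $G$ has class at most two. Take $A=1$ and $Z$ the center. Then $\cG=G$, and every move above is along a twist of an abelian normal subgroup of $G$. Such moves are reversible. We have shown that there is an $\ell$ such that, in any sufficiently large family, two members are joined by at most $\ell$ such moves. So a maximal set of classes, no two of which are joined in this way, is finite, and every class is within $\ell$ moves of one of its members $\phi$.

Let $B_1,\dots,B_k$ be the list of all abelian normal subgroups, repeated $\ell$ times. Let $W_0=\operatorname{Spec}K$, with the torsor $\phi$. Let $W_i\to W_{i-1}$ be the twist of $P_{B_i}$ by the torsor on $W_{i-1}$. The move by the tautological point defines a $G$-torsor on $W_i$. Each $W_i$ is open in a vector bundle over $W_{i-1}$, so $W_k$ is rational. Its $K$-points give all classes within $\ell$ moves of $\phi$.
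\end{proof}

\section{Dihedral and dicyclic extensions}

In this section we prove Theorem \ref{thm:quat}. Write $G=C\rtimes G_2$, with $C$ cyclic of odd order and $G_2$ a Sylow $2$-subgroup. By Proposition \ref{prop:cyclic}, $\nu$ is onto for every twist of $C$. So every class is $R$-equivalent to one coming from $G_2$, as in \cite[Thm.\ 1.2]{KN}. If $\#G_2\le8$, then $G_2$ is $C_2$, $C_2^2$, $C_4$, or the dihedral or quaternion group of order $8$. These groups have generic extensions over $\mQ$ \cite[Chs.\ 2 and 6]{JLY}, which gives $R$-triviality.

We may thus assume that $G$ is dihedral or generalized quaternion of order $n=2^{s+1}$, with $s\ge3$. We use the notation of \S\ref{sec:finite}, with $A$ cyclic of order $2^s$, $Z=1$ and $H=\{1,h\}=\{\pm1\}$. Let $\epsilon\in A$ and $\lambda_0\in\Lambda=\Lambda(A)$ be the elements of order two. Let $\kappa\colon\Gamma_F\to(\Z/2^s)^\times$ be the cyclotomic character. Then $h$ acts on $\Lambda$ as $-1$, and $\Gamma_F$ acts on $\Lambda(\tw\phi A)$ by $\alpha_\phi\kappa^{-1}$.

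The lattice $\cF^h$ has a basis consisting of $[0]$, $2[\lambda_0]$ and the elements $[\lambda]+[-\lambda]$ with $2\lambda\ne0$. The Galois group permutes this basis through the cyclic group $(\Z/2^s)^\times/\pm1$. So $S^h$ is a central quasitrivial torus in $\cG$. Let $S^-=(1-h)S$. This torus contains $A^2$, and $\cG/S^-$ is commutative.

\begin{lemma}\label{lem:inj}
The map $\HG^1(K,\cG)\to\HG^1(K,\cG/S^-)$ is injective.
\end{lemma}
\begin{proof}
It suffices to show that $\HG^1(K,\tw\phi S^-)\to\HG^1(K,\tw\phi S)$ is zero for every $\phi$. By Proposition \ref{prop:cyclic}, it is enough to check this over $K_v$ when $\Delta_v$ is noncyclic. Then $\Delta_v$ contains $-1$, which acts as $h$. By \eqref{eq:flasque} and inflation-restriction, every class in $\HG^1(\Delta_v,\hat S)$ is represented by a cocycle with values in $\hat S^h$. These characters are trivial on $S^-$, so local duality gives the result.
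\end{proof}

Call $\psi\colon\Gamma_F\to A$ {\it adapted} if, for every $g\in G\setminus A$, the subgroup $\langle g\rangle$ of $\tw\psi G$ is a quotient of $\mu_n$. In that case $gS^h$ is an $F$-torsor under $S^h$ in $\tw\psi\cG$. It has an $F$-point $y$, and $B_y=\langle g\rangle S^h[n]$.

For dihedral $G$, the trivial map is adapted. For quaternion $G$, any lift of the quadratic character of $F(\sqrt{-1})/F$ to the subgroup of order $4$ of $A$ is adapted, because an element of order $4$ in $A$ conjugates $g$ to $g^{-1}$. Such a lift exists if the quaternion algebra $(-1,-1)$ splits over $F$. At an odd prime it can be chosen unramified.

\begin{lemma}\label{lem:local}
Let $F=K_v$, with $v$ dyadic or archimedean. Any two classes in $\HG^1(F,\cG)$ are joined by a chain of moves of type $h$.
\end{lemma}
\begin{proof}
First suppose $\kappa(\Gamma_F)\subseteq\{\pm1\}$. By Proposition \ref{prop:cyclic}(1), the map $\HG^1(F,\cG)\to\HG^1(F,H)=F^\times/F^{\times2}$ is injective. If $G$ is quaternion and $F=\mathbb R$, its image is trivial, as the only involution of $G$ lies in $A$. In all other cases an adapted $\psi$ exists. Indeed, a dyadic $F$ contains $\sqrt2$ here, so it splits $(-1,-1)$. Moves from $\psi$ using the surjection $\mu_n\to\langle g\rangle$ reach every element of $F^\times/F^{\times2}$, and hence every class.

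Now suppose $\kappa(\Gamma_F)\not\subseteq\{\pm1\}$, and let $\phi\colon\Gamma_F\to G$. If $\alpha_\phi$ is the character of $F(\sqrt{-1})$, then $\alpha_\phi\kappa^{-1}\equiv1\pmod4$, so it has cyclic image. Thus there is at most one class above this character. It therefore suffices to find $y\in Y(F)$ for which $\bar\nu\colon L_{B_y}^\times\to F^\times/F^{\times2}$ is onto.

Take $g\in G\setminus A$. In the dihedral case let $g'=g$. In the quaternion case let $g'=ug$, where $u\in S^h$ is the value of the cocharacter $2[\lambda_0]$ at $\sqrt{-1}$, so that $u^2=\epsilon$. In both cases $g'^2=1$ and ${}^\sigma g'\in A^2g'$ for all $\sigma$. Let $O$ be the orbit of a generator of $\Lambda$ under $\pm\kappa(\Gamma_F)$. By Proposition \ref{prop:cyclic}(1), the torsor $S(O)g'$ has an $F$-point $y=tg'$. It satisfies ${}^\sigma t\in tA^2$ and $y^2=t\,h(t)$.

We claim that $\chi(y^2)\in F^{\times2}$ for every character $\chi$ of $S^h$ defined over $F$. Since $O$ consists of generators, the degree map $\cF(O)\to\Z$ takes even values. Half of it is a character $\delta$ of $\tw\phi S(O)$ defined over $F$. Its square factors through $P(O)$, so $\delta$ kills $A^2$, and hence $\delta(t)\in F^\times$. The character $\chi$ takes a constant value $k$ on the elements $[\lambda]+[-\lambda]$ with $\lambda\in O$. Therefore $\chi(y^2)=\delta(t)^{2k}$, as claimed.

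The involutions in $yS^h$ are the elements $yx^{-1}$ with $x\in S^h$ and $x^2=y^2$. Fix one such $x$. An element $\sigma\in\Gamma_F$ fixes one of the involutions if and only if $\sigma(x)/x\in(\sigma-1)S^h[2]$. Suppose that $\sigma$ generates the image of $\Gamma_F$ in $(\Z/2^s)^\times/\pm1$. As $\cF^h$ is a permutation module, every $\sigma$-invariant linear form on $S^h[2]$ is the restriction of a character $\chi$ defined over $F$. By the claim $\chi(x)\in F^\times$, so $\chi(\sigma(x)/x)=1$. Hence $\sigma$ fixes an involution.

These $\sigma$ form the complement of a subgroup of index two, so they generate $\Gamma_F$. Thus no quadratic extension of $F$ lies in all the fields of definition of the involutions. By local class field theory, the norms from these fields generate $F^\times/F^{\times2}$. The involutions lie in $B_y$, so these fields are factors of $L_{B_y}$, and on them $\bar\nu$ is the norm.
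\end{proof}

We use the following multinorm principle \cite[Thm.\ 1]{DW}. Let $L,L'$ be finite extensions of $K$ such that $L'$ meets the Galois closure of $L$ only in $K$. If $e\in K^\times$ is everywhere locally the product of a norm from $L$ and a norm from $L'$, then it is such a product globally.

\begin{proof}[Proof of Theorem \ref{thm:quat}]
Let $\phi\colon\Gamma_K\to G$, and let $\Sigma$ be the set of dyadic and archimedean places. The pairs $(y,z)$ defining moves of type $h$ form an open subset of a vector bundle over $Y$. By Proposition \ref{prop:cartan}(1), this variety has weak approximation. So local moves at the places of $\Sigma$ can be realized simultaneously by a global move. By Lemma \ref{lem:local}, we may assume that $\phi$ is trivial in $\HG^1(K_v,\cG)$ for $v\in\Sigma$. By Lemma \ref{lem:enlarge} and weak approximation, we may choose the reduction to $G$ to be trivial at these places as well.

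The two cosets $c_1,c_2$ of $A^2$ outside $A$ form a basis of $G/A^2$. In this basis, $\phi$ modulo $A^2$ is given by the quadratic characters of two elements $e_1,e_2\in K^\times$, which are squares at $\Sigma$.

For $y\in Y$ and $i=1,2$, let $\Lambda_{y,i}\subseteq\Lambda(B_y)$ be the set of homomorphisms sending the generators of $\mu_n$ into $c_iS^-$. Elements of $c_iS^-$ are conjugate to elements of $G$. So, after choosing a generator of $\mu_n$, this set is identified with $yS^h\cap c_iS^-$. The sets $\Lambda_{y,i}$ form a finite \'etale cover of $Y$, of a degree $d$ independent of $i$ and $\phi$. The cover is geometrically isomorphic to $c_iS^-\times S^h$, so it is geometrically irreducible. For $y\in Y(K)$, let $L_{y,i}$ be the corresponding factor of $L_{B_y}$. A move by $z\in L_{y,i}^\times$ multiplies the image of $\phi$ in $\HG^1(K,\cG/S^-)$ by the image of $\Nm_{L_{y,i}/K}(z)\in\HG^1(K,\langle c_i\rangle)$.

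The covers stay geometrically irreducible when pulled back along $Q\to Y$, since this map has connected fibers. Hilbert subsets of $Q(K)$ satisfy weak approximation \cite{Eke}. So we can choose $y\in Y(K)$, close to any finitely many local points, such that both $L_{y,i}$ are fields linearly disjoint from any given number field. Fix $y$ for which $L_i=L_{y,i}$ are fields.

Multiplying $e_1$ and $e_2$ by squares, we arrange two properties:
\begin{itemize}
\item[(a)] each $e_i$ is a $d$-th power in $K_v$ for $v\in\Sigma$;
\item[(b)] if both $e_i$ are nonunits at an odd prime, then both have odd valuation there.
\end{itemize}
For (b), first make $e_1$ a unit wherever $v(e_1)$ is even and $v(e_2)$ is odd. Then make $e_2$ a unit wherever $e_1$ is a nonunit and $v(e_2)$ is even. Let $T$ be the set of odd primes at which some $e_i$ is a nonunit or some $L_i$ ramifies.

Let $Y'$ be the variety $Y$ attached to the trivial cocycle. We claim that for $v\in T$ there is $y'_v\in Y'(K_v)$ such that $B_{y'_v}$ is unramified, and $\Lambda_{y_v',i}$ has a $K_v$-point whenever $e_i$ is a nonunit at $v$. Take an unramified adapted $\psi$ over $K_v$. As $\HG^1(K_v,S)=0$, conjugation by an element of $S$ identifies $\tw\psi\cG$ with $\cG$, and it preserves the cosets $c_iS^-$. For $g\in c_i$ we thus get a point $y'_v$ with $B_{y_v'}\cong\langle g\rangle S^h[n]$ unramified and with a $K_v$-point in $\Lambda_{y'_v,i}$. This proves the claim unless both $e_i$ are nonunits. In that case $\phi(I_v)=A$ by (b), so $\kappa(\Gamma_{K_v})\subseteq\{\pm1\}$ by Lemma \ref{lem:cancel}. Then $S^h$ is split over $K_v$, and the Galois action on $\Hom(\mu_n,S^h)$ is trivial. Both sets $\Lambda_{y_v',i}$ lie in one coset of this group, so all their points are rational. The claim follows.

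Choose $y'\in Y'(K)$ close to the $y'_v$, such that $L_i'=L_{y',i}$ is a field linearly disjoint from the Galois closure of $L_i$ for $i=1,2$. Then $e_i$ is a local norm from $L_i'$ at the places of $\Sigma$, by (a), and at those of $T$, by the claim. Elsewhere it is a unit and $L_i$ is unramified, so it is a local norm from $L_i$. By the multinorm principle,
\[
e_i=\Nm_{L_i/K}(z_i)\Nm_{L_i'/K}(z_i')\qquad(i=1,2)
\]
for some $z_i\in L_i^\times$ and $z_i'\in L_i'^\times$. Move $\phi$ along $B_y$ by $(z_1,z_2)$, and move the trivial class along $B_{y'}$ by $(z_1',z_2')$. The two resulting classes have the same image in $\HG^1(K,\cG/S^-)$, so they are equal by Lemma \ref{lem:inj}. By Lemma \ref{lem:enlarge}, $\phi$ is $R$-equivalent to the trivial class in $\HG^1(K,G)$.
\end{proof}

\section{Nilpotent extensions of odd order}

We use the following case of Neukirch's theorem \cite{Neu}, see also \cite[Thm.\ 9.5.5]{NSW}. Let $E/K$ be a finite Galois extension and $N\to\Gal(E/K)$ a surjection of finite groups. Suppose that the kernel is solvable, of order prime to the number of roots of unity in $E$. If $\Gamma_{K_v}\to\Gal(E/K)$ lifts to $N$ for every place $v$, then so does $\Gamma_K\to\Gal(E/K)$.

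We cover $G$ by an iterated semidirect product, of the kind that Saltman used to build generic extensions \cite{Sal}, chosen so that all local lifting problems are solvable.

\begin{proof}[Proof of Theorem \ref{thm:odd}]
We may assume that $G$ is a $p$-group, with $p$ odd and unramified in $K$. Let $B_1,\dots,B_m$ be the abelian normal subgroups of $G$, and put $B_{m+k}=B_k$. As $G$ has class at most two, each element lies in one of them.

We define $p$-groups $N_k$ and homomorphisms $f_k\colon N_k\to G$, starting from $N_0=1$. Let $U_k$ be the external direct product of all cyclic subgroups $D$ of $B_k$. The group $G$ acts on $U_k$ by conjugation, permuting the factors, and the product map $U_k\to B_k$ is equivariant. Let $N_k=U_k\rtimes N_{k-1}$, where $N_{k-1}$ acts through $f_{k-1}$. Extend $f_{k-1}$ to $f_k$ by the product map. Then $f_m$ is onto. Put $N=N_{2m}$.

We first show that every $\phi\colon\Gamma_K\to G$ lifts to $N$. For archimedean $v$, the local homomorphism is trivial. For $v\mid p$ we have $\mu_p\not\subseteq K_v$, so the maximal pro-$p$ quotient of $\Gamma_{K_v}$ is free \cite[Thm.\ 7.5.11]{NSW}, and $\phi$ lifts locally. At any other prime, this quotient is generated by $\sigma,\tau$ with the single relation $\sigma\tau\sigma^{-1}=\tau^q$, where $q$ is the norm of $v$. Lift $\phi(\sigma)$ to $N_m$. Choose $k>m$ with $\phi(\tau)\in B_k$, and lift $\phi(\tau)$ to the same element of the factor $\langle\phi(\tau)\rangle$ of $U_k$. These lifts satisfy the relation. Finally, the fixed field of $\ker\phi$ is a $p$-extension of $K$, so it does not contain $\mu_p$. Neukirch's theorem gives the lift.

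Let $\mathcal O$ be the semilocal ring of the affine line at $t=1,\dots,r$. It remains to show, by induction on $k$, that any $\psi_1,\dots,\psi_r\in\HG^1(K,N_k)$ are the fibers of a class in $\HG^1(\mathcal O,N_k)$. Let $\gamma\in\HG^1(\mathcal O,N_{k-1})$ interpolate their images. Then $\psi_i$ comes from some $\beta_i\in\HG^1(K,\tw{\gamma(i)}{U_k})$. Twist the equivariant exact sequence
\[
1\to U_k\to\prod_DS_D\to\prod_DP_D\to1
\]
by $\gamma$. At $t=i$, the middle term is a product of Weil restrictions of tori $S_{D'}$, with $D'$ cyclic of $p$-power order. Its first cohomology vanishes by Shapiro's lemma and Proposition \ref{prop:cyclic}. So $\beta_i$ is the coboundary of a $K$-point of the last term. That term is $\Res_{\mathcal O'/\mathcal O}\mG_m$ for a finite \'etale $\mathcal O'/\mathcal O$. By the Chinese remainder theorem, the $r$ points lift to one $\mathcal O$-point. Its coboundary in $\HG^1(\mathcal O,\tw\gamma{U_k})$ gives the required class.
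\end{proof}

\section{Examples}

\begin{example}\label{ex:two}
Let $K=\mQ(\sqrt{17})$. Then $\HG^1(K,C_8)$ has two $R$-equivalence classes \cite[\S 5.1]{KN}. So the condition on the order of $G$ in Theorem \ref{thm:odd} cannot be dropped. For any action of $C_8$ on a cyclic group $C$, the group $C_8$ is a retract of $G=C\rtimes C_8$. Hence $\HG^1(K,G)/R$ has at least two elements, and by Theorem \ref{thm:finite} it has finitely many.
\end{example}

\begin{example}\label{ex:limit}
Keep $K=\mQ(\sqrt{17})$, and let $G=C_8\wr C_3$, $A=C_8^3$ and $S=S_{C_8}^3$. Lemma \ref{lem:enlarge} still holds, with the same proof. Take $\xi\colon\Gamma_K\to C_8$ not $R$-equivalent to the trivial class. Then $\xi$ is not in the image of $\nu$, so it is nonzero in $\HG^1(K,S_{C_8})$. For $\phi=(\xi,1,1)$ and a generator $h$ of $C_3$, the class of $Y$ is the image of $(\xi,\xi^{-1},1)$, up to the order of the factors. It is nonzero, so $Y(K)$ is empty and there is no move of type $h$. We do not know whether $\HG^1(K,G)/R$ is finite in this case.
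\end{example}

\end{document}
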